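# A short proof that growth rates of bilinear systems and of MSO-definable families on trees are upper semi-computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenfeld proved that the growth rate of a nonnegative bilinear system can be approximated from above by an algorithm. He deduced the same for the maximum number of MSO-definable sets in a tree. His proof searches for invariant polytopes. We give a short, self-contained proof that uses neither convex geometry nor a search for certificates. One inequality, obtained by cutting a tree in two, yields an explicit sequence of upper bounds converging to the growth rate. The argument extends to coefficients of arbitrary sign.

## 1. Introduction

A *bilinear system* consists of a bilinear product $*$ on $\mathbb R^d$ and two vectors $v,F\in\mathbb R^d$. It is *nonnegative* if the coefficients of $*$ and the entries of $v$ and $F$ are nonnegative.

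A *term* $t$ is a bracketed product of copies of $v$, viewed as a binary tree. Its *size* $|t|$ is the number of copies, and $\bar t\in\mathbb R^d$ is its value. Put
$$
f(t)=|F\cdot\bar t\,|,\qquad g(n)=\max_{|t|=n}f(t),\qquad \rho=\limsup_{n\to\infty}g(n)^{1/n}.
$$
The *growth rate* $\rho$ is finite, since $\|x*y\|\le c\|x\|\|y\|$ for some constant $c$.

**Theorem 1** (Rosenfeld [1, Theorem 14]). *There is an algorithm that, given a nonnegative bilinear system, outputs a decreasing sequence of rationals converging to $\rho$.*

As in [1], arithmetic and comparisons on the input coefficients are exact. The coefficients may be rational, real algebraic, or arbitrary reals in a model with these operations.

Now let $\Psi(X)$ be a monadic second order (MSO) formula about graphs, with quantification over vertices and vertex sets. Let $g_\Psi(n)$ be the maximum, over all $n$-vertex trees $T$, of the number of sets $S\subseteq V(T)$ with $T\models\Psi(S)$.

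**Theorem 2** (Rosenfeld [1]). *There is an algorithm that, given $\Psi$, outputs a decreasing sequence of rationals converging to $\limsup_n g_\Psi(n)^{1/n}$.*

### Previous proofs

Rosenfeld's proof of Theorem 1 builds on Rote's polytope method [2]. It has five steps.

1. Remove the coordinates that are not accessible or not co-accessible.
2. Show that an invariant polytope containing $v/\alpha$ certifies $\rho\le\alpha$.
3. Prove that a rational polytope fits between a convex body and a slight dilate of it.
4. For $\alpha>\rho$, build an invariant convex body, enlarge it so that step 3 applies, and cut the resulting polytope back to the nonnegative orthant.
5. Search in parallel through all rational $\alpha$ and all rational polytopes.

To deduce Theorem 2, he translates $\Psi$ into the logic WS2S and cites the conversion of WS2S to tree automata.

Bui [4] obtained explicit upper and lower bounds when $v$ is strictly positive, by analysing the strongly connected components of a dependency graph. The systems arising in Theorem 2 need not satisfy this hypothesis. Bui [5] later proved *lower* semi-computability for nonnegative systems, which together with [1] gives computability. I know of no simpler proof of Theorem 1 in full generality than the one in [1].

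### What is new

We compute two constants $m$ and $K$ from the system and show that the numbers
$$
b_n=\max\Big\{\big(K\,g(k+i)\big)^{1/(k-j)}\ :\ n<k\le 2n,\ \ 0\le i,j\le m\Big\}\qquad(n\ge m)\tag{1}
$$
satisfy $b_n\ge\rho$ and $b_n\to\rho$. So the algorithm only has to tabulate $g$.

A dimension count (Lemma 3) replaces step 1. One elementary inequality (Lemma 4) and one induction (Proposition 5) replace steps 2–5. Section 3 derives Theorem 2 directly, without WS2S. No result from the references is used without proof.

Section 4, which is not needed for Theorems 1 and 2, removes the nonnegativity hypothesis. Rosenfeld [6] expected this extension but left it open.

### Sources of the ideas

The induction is modelled on Fekete's lemma for submultiplicative sequences [7]. Cutting at a subtree of controlled size and completing a piece by a tree of bounded size are devices used by Bui [3, 4, 5]. The paper [4] also proves a weak form of submultiplicativity for positive $v$. The dimension count and the Hankel matrix of Section 4 are standard tools for weighted tree automata; see [8].

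## 2. Proof of Theorem 1

A *context* $C$ is a term in which one leaf has been replaced by a hole $\square$. Filling the hole with a term $t$ gives a term $C[t]$. The size $|C|$ does not count the hole, so $|C[t]|=|C|+|t|$.

Evaluating $C$ with a vector $x$ in the hole gives a linear function $M_Cx$ of $x$. With $w_C=M_C^{\mathsf T}F$ we have
$$
f(C[t])=|w_C\cdot\bar t\,|.
$$
In a nonnegative system, all the vectors $w_C$ and $\bar t$ are nonnegative.

Put $m=2^{d^2}$, and call a term or context *small* if its size is at most $m$.

**Lemma 3.** *Every $w_C$ is a linear combination of vectors $w_D$ with $D$ small. Every $\bar t$ is a linear combination of vectors $\bar s$ with $s$ small.*

*Proof.* Let $L_\ell$ be the span of the matrices $M_C$ with $C$ of height at most $\ell$. The contexts of height at most $\ell+1$ are $\square$ and the products $C*D[v]$ and $D[v]*C$, where $C$ and $D$ have height at most $\ell$. By bilinearity, $L_{\ell+1}$ is therefore spanned by the identity and the maps
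$$
x\mapsto Mx*Nv,\qquad x\mapsto Nv*Mx\qquad(M,N\in L_\ell).
$$
So the chain $L_0\subseteq L_1\subseteq\cdots$ is constant from its first repetition on. By dimension, $L_{d^2}$ contains every $M_C$.

A binary tree of height at most $d^2$ has at most $m$ leaves. Both claims follow, because $w_C=M_C^{\mathsf T}F$ and every term has the form $C[v]$, with value $M_Cv$. ∎

The next lemma is the key step. Cut a term into two pieces. Each piece can be completed by something small so that the product of the two values of $f$ bounds the original value, up to a constant.

**Lemma 4 (cutting inequality).** *One can compute $K>0$ such that, for every context $C$ and term $t$, there are a small term $s$ and a small context $D$ with*
$$
f(C[t])\le K\,f(C[s])\,f(D[t]).
$$

*Proof.* Compute a lower bound $\delta>0$ for the nonzero entries of the finitely many vectors $\bar s$ and $w_D$ with $s$ and $D$ small. Put $K=d/\delta^2$.

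We may assume $f(C[t])>0$. Let $(w_C)_q\,\bar t_q$ be the largest of the $d$ summands of $w_C\cdot\bar t$. Both of its factors are nonzero, so Lemma 3 gives small $s$ and $D$ with $\bar s_q\ne0$ and $(w_D)_q\ne0$. Since all entries are nonnegative,
$$
f(C[s])\,f(D[t])\ \ge\ (w_C)_q\,\bar s_q\cdot(w_D)_q\,\bar t_q\ \ge\ \delta^2\,(w_C)_q\,\bar t_q\ \ge\ \frac{\delta^2}{d}\,f(C[t]).\qquad∎
$$

**Proposition 5.** *The numbers (1) satisfy $b_n\ge\rho$ for all $n\ge m$, and $b_n\to\rho$.*

*Proof.* Fix $n\ge m$ and $\alpha>b_n$, so that
$$
K\,g(k+i)\le\alpha^{k-j}\qquad(n<k\le2n,\ \ 0\le i,j\le m).\tag{2}
$$
Choose $A$ such that $f(u)\le A\alpha^{|u|}$ for the finitely many terms $u$ of size at most $n$. We show by induction on $|u|$ that this holds for all terms.

Let $|u|>n$. Write $u=C[t]$, where $t$ is a smallest subterm of size greater than $n$. Both factors of $t$ have size at most $n$, so $k=|t|$ satisfies $n<k\le 2n$. Take $s$ and $D$ from Lemma 4. Since $|s|\le m<k$, the term $C[s]$ is smaller than $u$. The induction hypothesis and (2) give
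$$
f(u)\ \le\ f(C[s])\cdot K\,g(k+|D|)\ \le\ A\alpha^{|u|-k+|s|}\cdot\alpha^{k-|s|}\ =\ A\alpha^{|u|}.
$$
Thus $\rho\le\alpha$. As $\alpha>b_n$ was arbitrary, $\rho\le b_n$.

For convergence, let $\beta>\rho$. Then $g(k)\le\beta^k$ for all large $k$. For each of the finitely many pairs $(i,j)$, we have $(K\beta^{k+i})^{1/(k-j)}\to\beta$ as $k\to\infty$. Hence $\limsup b_n\le\beta$, and so $b_n\to\rho$. ∎

*Proof of Theorem 1.* For $n=m,m+1,\dots$, compute $g(1),\dots,g(3n)$ by evaluating all terms of these sizes. Let $c_n$ be the least integer multiple of $1/n$ that is at least $b_n$. It is found by testing the inequalities (2) for $\alpha=0,\frac1n,\frac2n,\dots$. Output
$$
a_n=\tfrac1n+\min(c_m,\dots,c_n).
$$
These rationals strictly decrease, and $\rho<a_n\le b_n+2/n$. Hence $a_n\to\rho$. ∎

## 3. Proof of Theorem 2

The *join* $T\circ U$ of two rooted trees is their disjoint union with an edge added between the roots, rooted at the root of $T$. The rooted trees with $n$ vertices are exactly the bracketed joins of $n$ single vertices: to decompose a tree, delete an edge at the root and use induction.

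Let $\varphi$ be an MSO formula whose free variables are among the set variables $X_1,\dots,X_p$. A *marked tree* is a rooted tree with a vertex set assigned to each $X_i$. When marked trees are joined, we take the unions of corresponding sets. The following is the classical construction of Doner [9] and Thatcher and Wright [10], applied directly to the join.

**Lemma 6.** *There are a finite set $Q$ with a binary operation $\circ$, a subset $Q_+\subseteq Q$, and a map $h$ from marked trees to $Q$ such that*
$$
h(T\circ U)=h(T)\circ h(U),\qquad T\models\varphi\iff h(T)\in Q_+ .
$$
*From $\varphi$ one can compute $Q$, its operation, $Q_+$, and the values of $h$ on one-vertex trees.*

*Proof.* Represent vertices by singleton sets, which are definable from $\subseteq$. We may then assume that $\varphi$ is built using $\neg$, $\wedge$ and $\exists X$ from the atoms $X\subseteq Y$ and "some vertex of $X$ is adjacent to some vertex of $Y$". We use induction on $\varphi$.

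- For an atom, let $h$ record its truth value and which of the sets contain the root. These data for $T$ and $U$ determine them for $T\circ U$. Indeed, an inclusion holds in the join exactly when it holds in both parts. An adjacency atom holds exactly when it holds in one part or is witnessed by the two roots.
- For a negation, complement $Q_+$. For a conjunction, take the product of the two constructions.
- For $\exists X\,\varphi$, put $h'(T)=\{h(T,S):S\subseteq V(T)\}\subseteq Q$, where $S$ is the set assigned to $X$. Multiply subsets of $Q$ elementwise, and accept those that meet $Q_+$. This works because choosing a subset of $V(T\circ U)$ means choosing subsets of $V(T)$ and $V(U)$ independently. ∎

*Proof of Theorem 2.* Apply Lemma 6 to $\Psi(X)$. As in [1, 2], count sets according to their state. On $\mathbb R^Q$, with basis $(e_q)$, define
$$
e_q*e_{q'}=e_{q\circ q'},\qquad x(T)=\sum_{S\subseteq V(T)}e_{h(T,S)} .
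$$
Then $x(T\circ U)=x(T)*x(U)$. Let $v$ be the vector $x(T)$ of the one-vertex tree, and let $F$ be the indicator vector of $Q_+$.

The values of the terms of size $n$ are exactly the vectors $x(T)$ of the rooted trees with $n$ vertices. Moreover, $F\cdot x(T)$ counts the sets satisfying $\Psi$ in $T$. So this nonnegative system has $g=g_\Psi$, and Theorem 1 applies. ∎

Here all entries are integers, so we may take $\delta=1$. The upper bounds are then simply (1) with $g=g_\Psi$ and $K=d=|Q|$.

## 4. Arbitrary signs

**Theorem 7.** *Theorem 1 holds for all real bilinear systems.*

*Proof.* Nonnegativity was used only in Lemma 4, so it suffices to prove that lemma again. Consider the Hankel matrix $H(C,t)=w_C\cdot\bar t$, with rows indexed by contexts and columns by terms. It has rank $r\le d$. If $r=0$, then $f=0$ and any $K$ works, so assume $r\ge1$.

By Lemma 3, the finite submatrix with small indices also has rank $r$. In it we can compute an invertible $r\times r$ submatrix $G=(H(D_i,s_j))_{i,j}$. The columns of $H$ indexed by $s_1,\dots,s_r$ form a basis of its column space. So for each term $t$ we can write
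$$
H(\cdot,t)=\sum_j\lambda_j\,H(\cdot,s_j).
$$
Reading the rows $D_1,\dots,D_r$ gives $\lambda_j=\sum_i(G^{-1})_{ji}H(D_i,t)$. Hence
$$
H(C,t)=\sum_{i,j}H(C,s_j)\,(G^{-1})_{ji}\,H(D_i,t).
$$
Taking absolute values proves Lemma 4 with $K=\sum_{i,j}|(G^{-1})_{ji}|$. ∎

Like the general algorithm of [1], ours is not meant to be practical. Invariant polytopes remain the useful tool for finding sharp constants in concrete examples.
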